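\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\title{The DeVore--Scherer formula in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the DeVore--Scherer formula for the $K$-functional of a Sobolev couple has no dimension-free version in Gauss space, for any order $m\ge2$. We determine the loss: at parameter $t$, the best constant valid in all dimensions is $(\log\frac et)^{(m-1)/2}$, up to an iterated logarithm. The same loss governs the Gaussian $K$-inequality for operators acting on these Sobolev spaces.
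\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether the $K$-method of interpolation can be applied to Gaussian Sobolev spaces with constants independent of the dimension. In the Euclidean theory (see~\cite{KP}), two endpoint embeddings give an inequality between $K$-functionals. The theorem of DeVore and Scherer~\cite{DS} then replaces the $K$-functional of the Sobolev couple by an integral of the rearranged derivatives. Baena-Miret, Gogatishvili, Mihula and Pick~\cite{BGMP} proposed to carry this scheme over to Gaussian--Sobolev embeddings. They proved a reduction principle for operators satisfying $K$-inequalities such as
\begin{equation}\label{E:Kineq}
K(Tf,t;L\sqrt{\log L},\exp L^2)\lesssim\int_0^tf^*(s)\,ds .
\end{equation}
To use such a principle for an operator that is defined on Sobolev spaces, one needs a Gaussian DeVore--Scherer theorem. Since Gaussian inequalities are meant to pass to infinitely many variables, its constant should not depend on the dimension.

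Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. Let $V^mL^q$ consist of the functions with $|\nabla^mf|\in L^q(\gamma_n)$, and let $K_m(f,t)$ be the $K$-functional of the couple $(V^mL^1,V^mL^\infty)$. The theorem in question would assert that
\begin{equation}\label{E:DS}
K_m(f,t)\le\Gamma\int_0^t|\nabla^mf|^*(s)\,ds,
\end{equation}
the opposite inequality being trivial. Denote by $\Gamma_m(t)$ the least $\Gamma$ for which \eqref{E:DS} holds for all $n$ and $f$. Our main result, Theorem~\ref{T:main}, states that for every $m\ge2$ and $t\in(0,1)$
\begin{equation}\label{E:main}
c_m\Bigl(\log\frac et\Bigr)^{\frac{m-1}2}\le\Gamma_m(t)\le C_m\Bigl(\log\frac et\Bigr)^{\frac{m-1}2}\Bigl(1+\log\log\frac et\Bigr).
\end{equation}
Thus the dimension-free theorem is false for every order $m\ge2$. In dimension $n$ the constant is at least $c_mn^{(m-1)/2}$. On the other hand, \eqref{E:DS} is true in all dimensions after a logarithmic correction, and \eqref{E:main} identifies the exponent of that correction. Theorem~\ref{T:operators} draws two conclusions:
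\begin{enumerate}
\item[(i)] for operators sharing the endpoint behavior of the Gaussian--Sobolev embedding of order $m$, the analogue of \eqref{E:Kineq} holds with the factor $\Gamma_m(t)$, and for small $t$ with no smaller one;
\item[(ii)] the spaces $V^mL^q$, $1<q<\infty$, are nevertheless real interpolation spaces of the couple, uniformly in $n$.
\end{enumerate}

We describe the mechanism behind \eqref{E:main}. A function $g$ with $|\nabla^mg|\le A$ cannot tell apart, to precision better than $A\sqrt n$, two product measures whose factors have the same first $m-1$ moments. This is Lindeberg's replacement principle. We take a code which can be decoded through Gaussian noise but not through another noise with the same moments. The decoder is a function whose $m$-th gradient is of size $n^{-m/2}$ outside an exponentially small set. Every good approximation $g$ must decode as well, and this forces $A\gtrsim n^{-1/2}$. For the upper bound, a Whitney-type construction along a Brownian martingale gives the exponent $m/2$. One half is then recovered by truncating the Littlewood--Paley pieces of $f$ in the Lipschitz norm.

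The known proofs of the DeVore--Scherer theorem and of its variants \cite{DS,CM,Bo,Ba,Mo} use coverings or Calder\'on--Zygmund decompositions, and their constants depend on the dimension or on a doubling constant. The sharp Gaussian embeddings were obtained in~\cite{CP,CPS} from isoperimetry instead. Dimension-free approximation of first-order Gaussian Sobolev functions by Lipschitz functions, in the sense of Lusin, was studied in~\cite{ABT,Sh}. We know of no earlier result on the dependence of \eqref{E:DS} on $n$ for $m\ge2$. The closest relative of our lower bound is Wells's example~\cite{We}, which shows that Whitney's extension theorem of third order fails in Hilbert space. Our random code is analyzed by the second-moment form of Wyner's soft covering argument~\cite{Wy}. The use of Brownian conditional laws in place of balls comes from stochastic localization~\cite{El}. Lemma~\ref{L:first}, an auxiliary first-order statement, combines Pisier's duality argument~\cite{Pi2} with the obstacle method of Ouyang, Spector and Stockdale~\cite{OSS}. Related decompositions in Gauss space appear in~\cite{GM,CCLZ}.

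We do not know whether the iterated logarithm in \eqref{E:main} is needed. Our results concern the spaces $V^mL^q$, in which only the derivatives of top order are measured, as in the embeddings of~\cite{CP,CPS}.

\section{Preliminaries}

\begin{conventions}\
\begin{itemize}
\item An integer $m\ge2$ is fixed. Constants denoted by $c,C$, or hidden in $\lesssim$ and $\approx$, depend only on $m$ unless we say otherwise.
\item We write $\gamma=\gamma_n$, and $\|\cdot\|_q$ is the norm of $L^q(\gamma)$ or the $L^q$ norm of a random variable. Tensors carry the Hilbert--Schmidt norm $|\cdot|$. The letter $Z$ denotes a standard Gaussian vector.
\item For $t\in(0,1)$ we set $\ell(t)=1-\log t$ and $\ell\ell(t)=1+\log\ell(t)$.
\end{itemize}
\end{conventions}

\subsection*{Sobolev spaces and the $K$-functional}
Let $V^mL^q$ be the space of $f\in W^{m,1}_{\rm loc}(\R^n)$ with $\|\nabla^mf\|_q<\infty$, and put
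\[
K_m(f,t)=\inf\bigl\{\|\nabla^m(f-g)\|_1+t\|\nabla^mg\|_\infty: g\in V^mL^\infty\bigr\}.
\]
If $F^*$ is the nonincreasing rearrangement of $|F|$ with respect to $\gamma$, then (see~\cite{BS})
\[
\int_0^tF^*(s)\,ds=\inf\{\|F_0\|_1+t\|F_1\|_\infty:F=F_0+F_1\}.
\]
For functions with values in a Hilbert space, the Poincar\'e inequality~\cite{Pi1} reads
\begin{equation}\label{E:poincare}
\Bigl\|u-\int u\,d\gamma\Bigr\|_q\lesssim\|\nabla u\|_q,\qquad q=1,2.
\end{equation}
Hence the lower derivatives of $f\in V^mL^q$ are in $L^q(\gamma)$ for $q=1,2$, and $C_c^\infty(\R^n)$ is dense in $V^mL^1$. The weak derivatives of a Sobolev function vanish almost everywhere on its zero set.

\subsection*{Gaussian calculus}
For a bounded Hilbert-valued function $\Theta$, Bessel's inequality for Hermite polynomials gives
\begin{equation}\label{E:bessel}
|\nabla_x^k\,\E\Theta(x+\sigma Z)|\le\sqrt{k!}\,\sigma^{-k}\sup|\Theta| .
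\end{equation}
Let $W$ be a Brownian motion in $\R^n$, and let $A_u$ be an adapted process of Hilbert--Schmidt operators. It\^o's formula yields Zakai's inequality~\cite{Za}
\begin{equation}\label{E:zakai}
\Bigl\|\int_a^bA_u\,dW_u\Bigr\|_p^2\le p\int_a^b\|A_u\|_p^2\,du,\qquad p\ge2.
\end{equation}
In particular, $\|AZ\|_p\le\sqrt p\,|A|$ for a fixed operator $A$.

Let $\delta V=x\cdot V-\operatorname{div}V$, $L=\delta\nabla$ and $T_s=e^{-sL}$. These operators act on tensors componentwise, and $T_\infty$ is the mean. We use the following standard facts~\cite{Nu,St}. One has $\nabla T_s=e^{-s}T_s\nabla$. The domain of $L$ is $W^{2,2}(\gamma)$, and $\delta$ maps $W^{2,2}(\gamma)$ into $W^{1,2}(\gamma)$. Finally, $\|\sup_sT_s|u|\|_2\lesssim\|u\|_2$.

With $\sigma=(1-e^{-2v})^{1/2}$, Mehler's formula and an integration by parts give
\[
T_v\delta V(x)=(e^{2v}-1)^{-1/2}\,\E\bigl[V(e^{-v}x+\sigma Z)(\sigma x-e^{-v}Z)\bigr].
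\]
When $x$ has law $\gamma$, the two vectors in parentheses are independent and standard Gaussian. Therefore the operator $B_s=\int_0^sT_v\delta\,dv$, $0<s\le\infty$, satisfies
\begin{equation}\label{E:B}
I-T_s=B_s\nabla,\qquad \|B_sV\|_p\le2\sqrt p\,\min\{\sqrt s,1\}\,\|V\|_p\quad(p\ge2).
\end{equation}
By induction on $k$, for $s<\infty$,
\begin{equation}\label{E:Bk}
\prod_{l=0}^{k-1}(I-e^{ls}T_s)=B_s^k\nabla^k .
\end{equation}

\subsection*{Scales and cutoffs}
For $j\ge0$ put $r_j=2^{-j}$, $s_j=r_j^2$ and
\[
[u]_{j,x}=\Bigl(\sum_{l=0}^mr_j^{2l}|\nabla^lu(x)|^2\Bigr)^{1/2}.
\]
Then $[uv]_{j,x}\lesssim[u]_{j,x}[v]_{j,x}$. We fix a smooth nonincreasing function $\varphi$ with $\varphi=1$ on $(-\infty,1]$ and $\varphi=0$ on $[2,\infty)$.

\begin{lemma}\label{L:stop}
Let $\rho_j\colon\R^n\to[0,3]$, $j\ge0$, be smooth with $[\rho_j]_{j,x}\lesssim1$ for all $x$. Let $v_j$ be smooth on $U_j=\{\rho_0<3,\dots,\rho_j<3\}$, and suppose that on $U_j$
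\[
\sum_{l<m}r_j^{l-m}|\nabla^lv_j|\le A,\qquad\Bigl|\sum_{i\le j}\nabla^mv_i\Bigr|\le A .
\]
Then there is $g$ such that $\|\nabla^mg\|_\infty\lesssim A$, and $g=\sum_jv_j$ at every point where all $\rho_j$ vanish.
\end{lemma}

\begin{proof}
Put $N_j=\sum_{i\le j}(3/2)^{j-i}\rho_i$ and $\psi_j=\varphi(N_j)$. The sequence $\psi_j$ is nonincreasing, $\psi_j$ is supported in $U_j$, and $|\nabla^k\psi_j|\lesssim r_j^{-k}$ for $1\le k\le m$. Since $N_{j+1}\ge\frac32N_j$, at each point at most two of the $\psi_j$ have a nonzero derivative of positive order.

Apply the Leibniz rule to $\nabla^m\sum_{j\le J}\psi_jv_j$. The terms in which some $\psi_j$ is differentiated add up to $O(A)$. By summation by parts, $\sum_{j\le J}\psi_j\nabla^mv_j$ is a convex combination of $0$ and of sums $\sum_{i\le j}\nabla^mv_i$ with $\psi_j>0$, so it is bounded by $A$. The series $g=\sum_j\psi_jv_j$ converges uniformly and has the required properties.
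\end{proof}

\section{Main results}

We first name the quantity to be estimated, and then bound it from below.

\begin{definition}
For $t\in(0,1)$, the \emph{DeVore--Scherer constant} $\Gamma_m(t)$ is the least $\Gamma$ such that \eqref{E:DS} holds for every $n\ge1$ and every $f\in V^mL^1$ on $\R^n$.
\end{definition}

\begin{theorem}\label{T:lower}
For every sufficiently small $t>0$ there are $n\approx\ell(t)$ and a bounded smooth function $f$ on $\R^n$, with $\nabla^mf$ bounded and not identically zero, such that
\[
K_m(f,t)\gtrsim n^{\frac{m-1}2}\int_0^t|\nabla^mf|^*(s)\,ds .
\]
\end{theorem}

\begin{proof}
\emph{The noise.} Choose bounded functions $\zeta_0,\dots,\zeta_{m-1}$ on $\R$ with $\int\zeta_ix^j\,d\gamma_1=\delta_{ij}$ for $i,j<m$. For $b\ge1$ put
\[
e_b(x)=e^{bx-b^2/2},\qquad z_b=\sum_{j<m}\Bigl(\int x^je_b\,d\gamma_1\Bigr)\zeta_j .
\]
Then $|z_b|\le C_0b^{m-1}$ with some $C_0\ge1$. Let $q=(2C_0b^{m-1})^{-1}$ and $w=q(e_b-z_b)$. The function $w\in L^2(\gamma_1)$ is orthogonal to the polynomials of degree less than $m$, and
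\begin{equation}\label{E:w}
1+w\ge\tfrac12+qe_b .
\end{equation}
Fix $b$ so large that $(8/q)^2\le e^{b^2/100}$, and then an integer $N$ with $N^{1/5}\ge4(8/q)^2$. These numbers depend only on $m$.

Given a small $t$, choose an integer $k$ such that $\alpha=b^2k$ satisfies
\[
e^{-0.66\alpha}\le t\le e^{-0.6\alpha}.
\]
Let $n=kN$. The symbol $o(1)$ refers to $k\to\infty$. Index the coordinates of $\R^n$ by pairs $(i,j)$ with $i\le k$, $j\le N$. To a \emph{word} $\omega\in\{1,\dots,N\}^k$ assign the vector $a_\omega$ which equals $b$ at the coordinates $(i,\omega_i)$ and $0$ elsewhere. Thus $|a_\omega|^2=\alpha$. For $u\in[0,1]$, let $\mu_{\omega,u}$ be the product probability measure with factors $e_b\gamma_1$ at the coordinates $(i,\omega_i)$ and $(1+uw)\gamma_1$ at the others. Then $\mu_{\omega,0}$ is the law of $a_\omega+Z$.

\emph{The code.} Let $R=\lceil(4/q)^k\rceil$. Then $R\le(8/q)^k$ and $R^2\le e^{\alpha/100}$. Call two words \emph{far} if they agree in at most $k/5$ places; in that case $a_\omega\cdot a_{\omega'}\le\alpha/5$. A uniformly random word fails to be far from a given one with probability at most $2^kN^{-k/5}\le2^{-k}R^{-2}$.

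Let $\mathcal C$ consist of $R$ independent uniformly random words. Let $D_\omega$ be the density of $\mu_{\omega,1}$ with respect to $\nu=((1+w)\gamma_1)^{\otimes n}$. Denote by $D_{\mathcal C}$ and $\bar D$ its averages over $\mathcal C$ and over all words. By \eqref{E:w} we have $D_\omega\le q^{-k}$, so
\[
\chi^2:=\int\frac{(D_{\mathcal C}-\bar D)^2}{\bar D}\,d\nu\qquad\text{satisfies}\qquad\E\chi^2\le\frac{q^{-k}}R\le4^{-k}.
\]
We may therefore fix $\mathcal C$ so that its words are pairwise far and $\chi^2\le2^{-k}$. All words except a fraction $2^{-k}$ are far from every word of $\mathcal C$.

\emph{The function.} Take a smooth $h\colon\R\to[0,1]$ with $h=0$ on $(-\infty,0.9]$ and $h=1$ on $[0.95,\infty)$, and put
\[
f(x)=\sum_{\omega\in\mathcal C}h(x\cdot a_\omega/\alpha),\qquad H_\omega=\{x:x\cdot a_\omega>0.9\alpha\},\qquad\kappa=\sum_{\omega\in\mathcal C}\mathbf 1_{H_\omega}.
\]
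Then $|\nabla^lf|\lesssim\alpha^{-l/2}\kappa$ for $l\le m$, and $\|\kappa\|_1\le Re^{-0.405\alpha}\le1$. For distinct $\omega,\omega'\in\mathcal C$ we have $|a_\omega+a_{\omega'}|^2\le2.4\alpha$, whence $\gamma(H_\omega\cap H_{\omega'})\le e^{-0.675\alpha}$. It follows that $\|(\kappa-1)_+\|_1\le R^2e^{-0.675\alpha}\le t$, and
\begin{equation}\label{E:small}
\int_0^t|\nabla^mf|^*(s)\,ds\lesssim tn^{-m/2}.
\end{equation}

\emph{Every approximation decodes.} Suppose that $K_m(f,t)<At$ with $A\le1$. By \eqref{E:small}, it suffices to show that $A\gtrsim n^{-1/2}$. Choose $g$ with $\|\nabla^mg\|_\infty\le A$ and $\|\nabla^m(f-g)\|_1\le t$. After adding a polynomial of degree less than $m$ to $g$, we may assume that $\int\nabla^l(f-g)\,d\gamma=0$ for $l<m$. By \eqref{E:poincare}, $\|f-g\|_1\lesssim t$ and $\|\nabla^lg\|_1\lesssim1$ for $l<m$. Downward induction on $l$ gives $|\nabla^lg(x)|\lesssim(|x|+\sqrt n)^{m-l}$. Consequently
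\begin{equation}\label{E:growth}
\|g\|_{L^2(\mu_{\omega,u})}\lesssim n^{m/2}\qquad\text{for all $\omega$ and $u$.}
\end{equation}

Let $\omega$ either belong to $\mathcal C$ or be far from every word of $\mathcal C$. Let $O_\omega$ be the set of $x$ such that $|x\cdot a_\omega-\alpha|\le\alpha/20$ and $x\notin H_{\omega'}$ for all $\omega'\in\mathcal C\setminus\{\omega\}$. Then
\[
\mu_{\omega,0}(\R^n\setminus O_\omega)\le2e^{-\alpha/800}+Re^{-0.245\alpha}.
\]
On $O_\omega$ we have $f=\mathbf 1_{\mathcal C}(\omega)$ and $d\mu_{\omega,0}/d\gamma\le e^{0.55\alpha}$. Since $e^{0.55\alpha}t=o(1)$, we obtain from \eqref{E:growth} that, uniformly in these words,
\begin{equation}\label{E:decode}
\int g\,d\mu_{\omega,0}=\mathbf 1_{\mathcal C}(\omega)+o(1).
\end{equation}

\emph{Replacement.} Write $w=\sum_{j\ge m}w_j\mathrm{He}_j$ in monic Hermite polynomials, and let $\tilde w=\sum_{j\ge m}w_j\mathrm{He}_{j-m}$. Then $\|\tilde w\|_2\le\|w\|_2$, and $\int\phi w\,d\gamma_1=\int\phi^{(m)}\tilde w\,d\gamma_1$ for $\phi\in W^{m,2}(\gamma_1)$. Summing over the coordinates $\iota$ at which $a_\omega$ vanishes, we get
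\[
\frac d{du}\int g\,d\mu_{\omega,u}=\int\sum_\iota\partial_\iota^mg(x)\,\frac{\tilde w(x_\iota)}{1+uw(x_\iota)}\,d\mu_{\omega,u}(x).
\]
Now $\sum_\iota(\partial_\iota^mg)^2\le A^2$ and $1+uw\ge\frac12$. By the Cauchy--Schwarz inequality, the derivative is at most $A\sqrt{2n}\,\|w\|_2$ in absolute value. Hence, averaging \eqref{E:decode} and using \eqref{E:growth} for the exceptional words,
\[
\int gD_{\mathcal C}\,d\nu=1+o(1)+O(A\sqrt n),\qquad\int g\bar D\,d\nu=o(1)+O(A\sqrt n).
\]
These two integrals differ by at most $\chi\,(\int g^2\bar D\,d\nu)^{1/2}\lesssim2^{-k/2}n^{m/2}=o(1)$. Thus $A\sqrt n\gtrsim1$.
\end{proof}

We turn to the upper bound. The next proposition already gives it with the exponent $m/2$.

\begin{proposition}\label{P:A}
Let $p\in[2,\infty)$, $\theta>0$, $f\in V^mL^1$ and $\nabla^mf=F_0+F_1$ with $F_1\in L^p(\gamma)$. Put
\[
\varepsilon=\frac{\|F_0\|_1}\theta+\Bigl(\frac{4m\,p^{m/2}\|F_1\|_p}\theta\Bigr)^p .
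\]
Then there is $g$ with $\|\nabla^mg\|_\infty\lesssim\theta$ and $\|\nabla^m(f-g)\|_1\lesssim\theta\varepsilon$. The constants do not depend on $p$.
\end{proposition}

\begin{proof}
By density we may assume that $f\in C_c^\infty(\R^n)$, the error being absorbed into $F_0$. Note that $\|F_1\|_p\le\theta\varepsilon^{1/p}$. If $\varepsilon\ge1$, take $g=0$. So let $\varepsilon<1$.

\emph{Random Taylor polynomials.} Let $X=W_1$, $t_j=1-s_j$ and $Y_j=W_{t_j}$, and let $(\mathcal F_u)$ be the Brownian filtration. Denote by $P_j^y$ the polynomial of degree at most $m$ for which
\[
\E\,\nabla^l(f-P_j^y)(y+r_jZ)=0,\qquad l=0,\dots,m.
\]
Write $P_j=P_j^{Y_j}$ and $M_u=\E[\nabla^mf(X)\mid\mathcal F_u]$. Then $\nabla^mP_j=M_{t_j}$. The polynomial $P_0$ is not random, and $|\nabla^mP_0|\le2\theta$.

For a martingale $N$ with values in $(\R^n)^{\otimes m}$, define
\[
I_j^0(u)=N_u-N_{t_j},\qquad I_j^k(u)=\int_{t_j}^uI_j^{k-1}\,dW,\qquad\xi_j(N)=\sum_{k=1}^mr_j^{-k}|I_j^k(1)| ,
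\]
where each integration contracts one index. For $N=M$, It\^o's formula gives $I_j^k(1)=\nabla^{m-k}(f-P_j)(X)$.

Let $d_i=\|N_{t_{i+1}}-N_{t_i}\|_p$. Iterating \eqref{E:zakai}, we find that
\[
r_j^{-k}\|I_j^k(1)\|_p\le p^{k/2}r_j^{-1}\Bigl(\int_{t_j}^1\|N_u-N_{t_j}\|_p^2\,du\Bigr)^{1/2}\le p^{k/2}\sum_{i\ge j}2^{j-i}d_i .
\]
Interpolation between $p=2$ and $p=\infty$ shows that $\|(d_i)\|_{\ell^p}\le2\|N_1\|_p$. Hence
\begin{equation}\label{E:xi}
\sum_j\|\xi_j(N)\|_p^p\le\bigl(4m\,p^{m/2}\|N_1\|_p\bigr)^p .
\end{equation}

Write $M=M^0+M^1$ according to $\nabla^mf=F_0+F_1$. Let $N^0$ be $M^0$ stopped when $|M^0|$ first reaches $\theta$. Stopping occurs with probability at most $\|F_0\|_1/\theta$, and $\|N^0_1\|_2^2\le\theta\|F_0\|_1$. If it does not occur, then $\xi_j(M)\le\xi_j(N^0)+\xi_j(M^1)$. Apply \eqref{E:xi} to $N^0$ with exponent $2$ and to $M^1$ with exponent $p$, and use Doob's inequality for $M^1$. We find that the event
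\[
\mathcal G=\{\xi_j(M)\le2\theta\ \text{and}\ |M_{t_j}|\le2\theta\ \text{for all }j\}
\]
has $\PP(\mathcal G^c)\lesssim\varepsilon$. Let $\PP_x,\E_x$ refer to conditioning on $X=x$, and put $G=\{x:\PP_x(\mathcal G)\ge0.95\}$. Then $\gamma(\R^n\setminus G)\lesssim\varepsilon$. Let $\tau_x$ be the Taylor polynomial of $f$ at $x$ of degree $m-1$. For almost every $x\in G$ and all $j$, with $\PP_x$-probability at least $0.95$,
\begin{equation}\label{E:good}
[P_j-\tau_x]_{j,x}\le4\theta r_j^m,\qquad|\nabla^mP_j|\le2\theta .
\end{equation}

\emph{Averaging without outliers.} Under $\PP_x$, the vector $Y_j$ has the law of $t_jx+\sqrt{t_j}\,r_jZ$. By \eqref{E:bessel} and the Leibniz rule, the function $u(x)=\E_x\Theta(x,Y_j)$ satisfies
\begin{equation}\label{E:rule}
[u]_{j,x}\lesssim\sup_y\,[\Theta(\cdot,y)]_{j,x}.
\end{equation}
All functions $\Theta$ below are smooth in $x$, with derivatives of polynomial growth in $(x,y)$, so the differentiations are legitimate. For a polynomial $Q$ of degree at most $m$, put
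\[
\chi_j(Q)(x)=\varphi\bigl([Q]_{j,x}^2/(8\theta r_j^m)^2\bigr).
\]
On the support of this function, all derivatives of $Q$ are under control. Thus $[\chi_j(Q)]_{j,x}\lesssim1$ uniformly in $Q$.

Take a smooth $\eta\colon\R\to[0,1]$ with $\eta=0$ on $(-\infty,0.6]$ and $\eta=1$ on $[0.9,\infty)$. Let primes denote a copy that is independent given $X=x$. Define
\begin{align*}
w_j(x,y)&=\mathbf 1_{\{|\nabla^mP_j^y|\le2\theta\}}\;\eta\bigl(\E_x\chi_j(P_j^y-P_j)(x)\bigr),\\
b_j(x)&=\E_x\bigl[w_j(x,Y_j)\,w_{j+1}(x,Y'_{j+1})\,\chi_j(P_j-P'_{j+1})(x)\bigr],\\
f_j(x)&=\E_x[w_j(x,Y_j)P_j(x)]\,/\,\E_xw_j(x,Y_j),
\end{align*}
the last wherever the denominator is positive. Then $f_0=P_0$. By \eqref{E:rule}, $[w_j(\cdot,y)]_{j,x}\lesssim1$ and $[b_j]_{j,x}\lesssim1$.

Call $y$ \emph{active at $(j,x)$} if $|\nabla^mP_j^y|\le2\theta$ and $\E_x\chi_j(P_j^y-P_j)(x)\ge0.6$. If $y$ is not active, then $w_j(\cdot,y)$ vanishes near $x$. Two events of probability at least $0.6$ intersect, so any two active points satisfy
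\begin{equation}\label{E:cluster}
[P_j^y-P_j^{y'}]_{j,x}\lesssim\theta r_j^m .
\end{equation}

Suppose that $b_j(x)>0.6$. Then the denominators of $f_j$ and $f_{j+1}$ exceed $0.6$ at $x$. Moreover, there are $y$ active at $(j,x)$ and $y'$ active at $(j+1,x)$ with $[P_j^y-P_{j+1}^{y'}]_{j,x}\lesssim\theta r_j^m$. Put $Q=P_j^y$. For $i=j,j+1$ we have $f_i-Q=\E_\bullet[w_i(P_i-Q)]/\E_\bullet w_i$. Hence \eqref{E:rule} and \eqref{E:cluster} give $[f_i-Q]_{j,x}\lesssim\theta r_j^m$. Therefore
\[
[f_{j+1}-f_j]_{j,x}\lesssim\theta r_j^m,\qquad|\nabla^mf_{j+1}(x)|\lesssim\theta .
\]
So Lemma~\ref{L:stop} applies to $\rho_j=3-3\eta(b_j)$ and $v_j=f_{j+1}-f_j$, with $A\approx\theta$. Add $P_0$ to the function it provides and call the sum $g$. Then $\|\nabla^mg\|_\infty\lesssim\theta$.

For almost every $x\in G$, we have $w_j(x,Y_j)=1$ on the event \eqref{E:good}, and $b_j(x)\ge0.95^2>0.9$. Thus all $\rho_j(x)$ vanish, and $g(x)=\lim f_j(x)$. This limit is $f(x)$ by \eqref{E:good} and \eqref{E:cluster}. Finally, by H\"older's inequality,
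\[
\|\nabla^m(f-g)\|_1\lesssim\int_{\R^n\setminus G}(|F_0|+|F_1|+\theta)\,d\gamma\lesssim\theta\varepsilon .\qedhere
\]
\end{proof}

To lower the exponent we need a first-order tool.

\begin{lemma}\label{L:first}
Let $h\in W^{1,2}(\gamma)$ and $\nabla h=H_2+H_\infty$. Then there is $\tilde h$ such that $\|\nabla\tilde h\|_\infty\le3\|H_\infty\|_\infty$ and $\|\nabla(h-\tilde h)\|_2\le3\|H_2\|_2$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the orthogonal projection of $L^2(\gamma;\R^n)$ onto the closed subspace $\mathcal X$ of gradients. Let $S\in L^2(\gamma;\R^n)$ with $U=\mathcal PS\ne0$, and put $\beta=\|U\|_2^2/\|S\|_1$. Let $V\in W^{1,2}(\gamma;\R^n)$ minimize
\[
\int\bigl(\tfrac12|\nabla V|^2+\tfrac12|V|^2-S\cdot V+\beta|V|\bigr)\,d\gamma .
\]
Then $(L+1)V=S-\mu$, where $|\mu|\le\beta$ and $\mu=\beta V/|V|$ on $\Omega=\{V\ne0\}$. In particular, $V\in W^{2,2}(\gamma)$. Hence $\mu=S$ and $\nabla\delta V=0$ almost everywhere outside $\Omega$. Test the equation with $V(|V|^2+\epsilon^2)^{-1/2}$. The left-hand side is then nonnegative, and letting $\epsilon\to0$ gives $\beta\gamma(\Omega)\le\int_\Omega|S|\,d\gamma$. It follows that
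\[
\|\mu\|_1\le\|S\|_1,\qquad\|\mu\|_2\le\|U\|_2,\qquad\gamma(\Omega)\le\|S\|_1^2/\|U\|_2^2 .
\]
Since $(L+1)\nabla=\nabla L$, we have $\nabla\delta V=\mathcal P(L+1)V=U-\mathcal P\mu$. Thus $\|\nabla\delta V\|_2\le2\|U\|_2$ and, by the bound on $\gamma(\Omega)$, $\|\nabla\delta V\|_1\le2\|S\|_1$. The field $S'=\mu+\nabla\delta V$ satisfies $\mathcal PS'=U$, and so
\[
\langle U,\nabla h\rangle=\langle S',H_2+H_\infty\rangle\le3\|H_2\|_2\|U\|_2+3\|H_\infty\|_\infty\|S\|_1 .
\]
We may replace $\|S\|_1$ here by $|||U|||=\inf\{\|S\|_1:\mathcal PS=U\}$, which is a continuous seminorm on $\mathcal X$. By the Hahn--Banach theorem, the functional $\langle\cdot,\nabla h\rangle$ on $\mathcal X$ is a sum of two functionals, bounded by $3\|H_2\|_2\|\cdot\|_2$ and $3\|H_\infty\|_\infty|||\cdot|||$. Represent the second as $\langle\cdot,\nabla\tilde h\rangle$. Then $\langle S,\nabla\tilde h\rangle\le3\|H_\infty\|_\infty\|S\|_1$ for all $S\in L^2(\gamma;\R^n)$, and the lemma follows.
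\end{proof}

\begin{proposition}\label{P:B}
Let $t\in(0,1)$ and $\lambda=\ell(t)^{(m-1)/2}$. Suppose that $\nabla^mf=F=F_\infty+E$, where $\|F_\infty\|_\infty\le1$ and $\|E\|_2\le\lambda\sqrt t$. Then there is $g$ with
\[
\|\nabla^mg\|_\infty\lesssim\lambda\,\ell\ell(t),\qquad\|\nabla^m(f-g)\|_2\lesssim\lambda\,\ell\ell(t)\sqrt t .
\]
\end{proposition}

\begin{proof}
The projection of $f$ onto the polynomials of degree at most $m$ has $m$-th gradient $\int F\,d\gamma=O(\lambda)$. We subtract it from $f$, and subtract from $F_\infty$ and $E$ their means. So we may assume that this projection is zero and $\|F_\infty\|_\infty\le2$. Put $p=1+\ell(t)$, so that $e^{-p}\le t$.

\emph{A decomposition of $f$.} Let $\Phi_{-1}=0$ and
\[
\Phi_j=I-\prod_{l=0}^m(I-e^{ls_j}T_{s_j}),\qquad j\ge0 .
\]
Then $\nabla^m\Phi_j=\Psi_j\nabla^m$, where $\Psi_j$ is a combination of $T_{s_j},\dots,T_{(m+1)s_j}$ with bounded coefficients, and $\Psi_jF\to F$ in $L^2$. Put $\sigma_0=\infty$, and $\sigma_j=s_j$ for $j\ge1$. We claim that there are functions $k_j$ such that
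\begin{equation}\label{E:pieces}
(\Phi_j-\Phi_{j-1})f=T_{s_j/2}h_j,\qquad h_j=(I-T_{\sigma_j})k_j=B_{\sigma_j}^m\Lambda_jF,\qquad\nabla k_j=B_{\sigma_j}^{m-1}\Lambda_jF,
\end{equation}
where $\Lambda_j$ are linear operators on tensor fields with
\begin{equation}\label{E:LP}
\sum_j\|\Lambda_jH\|_q^q\le C^q\|H\|_q^q\qquad\text{for all $H$ and all $q\ge2$.}
\end{equation}
For $j\ge1$, write $s=s_j$ and $y_l=e^{ls}T_s$. Then
\[
\Phi_j-\Phi_{j-1}=\prod_{l=0}^m(I-y_l^4)-\prod_{l=0}^m(I-y_l)=T_sQ_j(T_s)\prod_{l=0}^m(I-y_l),
\]
where $Q_j$ is a polynomial of bounded degree with bounded coefficients. Take
\[
k_j=T_{s/2}Q_j(T_s)\prod_{l=1}^m(I-y_l)f,\qquad\Lambda_j=e^{-ms/2}T_{s/2}(I-T_s)Q_j(e^{-ms}T_s).
\]
Then \eqref{E:pieces} follows from \eqref{E:B} and \eqref{E:Bk}. For $j=0$, write $\Phi_0f=T_{1/2}k_0$. Here $\nabla^mk_0=\Lambda_0F$, with $\Lambda_0$ a fixed combination of the operators $T_{i-1/2}$. Since $k_0$ and its derivatives up to order $m$ have mean zero, \eqref{E:pieces} follows from \eqref{E:B}. Finally, \eqref{E:LP} holds for $q=2$ by the spectral theorem, and extends by interpolation with the uniform $L^\infty$ bound on $\Lambda_j$.

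By \eqref{E:B} and \eqref{E:LP}, for $i=m-1,m$,
\begin{equation}\label{E:sizes}
\sum_j\|r_j^{-i}B_{\sigma_j}^i\Lambda_jF_\infty\|_p^p\le(Cp^{i/2})^p,\qquad\sum_j\|r_j^{-i}B_{\sigma_j}^i\Lambda_jE\|_2^2\lesssim\lambda^2t .
\end{equation}

\emph{Truncation of the pieces.} Split $B_{\sigma_j}^{m-1}\Lambda_jF_\infty$ at the height $eCp^{(m-1)/2}r_j^{m-1}$, with $C$ from \eqref{E:sizes}. The squared $L^2$ norms of the upper parts, multiplied by $r_j^{2-2m}$, have sum $O(\lambda^2e^{-p})$. Lemma~\ref{L:first} therefore provides $\tilde k_j$ with
\[
\|\nabla\tilde k_j\|_\infty\lesssim\lambda r_j^{m-1},\qquad\sum_jr_j^{2-2m}\|\nabla(k_j-\tilde k_j)\|_2^2\lesssim\lambda^2t .
\]
Consider
\[
h_j'=(I-T_{\sigma_j})\tilde k_j=B_{\sigma_j}^m\Lambda_jF_\infty+B_{\sigma_j}^m\Lambda_jE-B_{\sigma_j}\nabla(k_j-\tilde k_j).
\]
We have $\|\nabla h_j'\|_\infty\lesssim\lambda r_j^{m-1}$ and $\|\nabla(h_j-h'_j)\|_2\le2\|\nabla(k_j-\tilde k_j)\|_2$. Chebyshev's inequality, applied to each of the three terms, gives
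\[
\sum_j\gamma\{|h'_j|>C'\ell(t)^{m/2}r_j^m\}\lesssim t
\]
for a large constant $C'$. Let $\tilde h_j$ be $h_j'$ truncated at the values $\pm C'\ell(t)^{m/2}r_j^m$. Then
\[
\epsilon_j:=r_j^{1-m}\|\nabla(h_j-\tilde h_j)\|_2\qquad\text{satisfies}\qquad\sum_j\epsilon_j^2\lesssim\lambda^2t .
\]
By \eqref{E:bessel} and Mehler's formula, the smooth functions $u_j=T_{s_j/2}\tilde h_j$ obey
\begin{equation}\label{E:u}
|u_j|\lesssim\lambda\sqrt{\ell(t)}\,r_j^m,\qquad|\nabla^lu_j|\lesssim\lambda r_j^{m-l}\quad(1\le l\le2m).
\end{equation}

\emph{Partial sums.} Put $e_j=\nabla^mT_{s_j/2}(h_j-\tilde h_j)$. Write $\epsilon_j^2=\sum_k\epsilon_{j,k}^2$, where $\epsilon_{j,k}$ comes from the Hermite component of $h_j-\tilde h_j$ of degree $k$. The component of $e_j$ of degree $k-m$ has norm at most
\[
(s_jk)^{\frac{m-1}2}e^{-s_jk/2}\epsilon_{j,k}\lesssim\min\{(s_jk)^{1/2},(s_jk)^{-1}\}\,\epsilon_{j,k};
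\]
here we use $m\ge2$. By the Cauchy--Schwarz inequality in $j$, the series $\bar e=\sum_je_j$ converges in $L^2$ and $\|\bar e\|_2\lesssim\lambda\sqrt t$. We also have $1-e^{-s_J(k-m)}\le s_Jk$ and $e^{-s_J(k-m)}\lesssim(s_Jk)^{-1/2}$. Using the first bound for $j\le J$ and the second for $j>J$, we get
\[
\Bigl\|\sum_{j\le J}e_j-T_{s_J}\bar e\Bigr\|_2\lesssim\sum_j2^{-|j-J|}\epsilon_j .
\]
Squaring, summing in $J$ and applying the maximal inequality for $T_s$, we obtain
\[
\Bigl\|\sup_J\Bigl|\sum_{j\le J}e_j\Bigr|\Bigr\|_2\lesssim\lambda\sqrt t .
\]
Now
\[
S_J:=\sum_{j\le J}\nabla^mu_j=\Psi_JF_\infty+\Psi_JE-\sum_{j\le J}e_j,
\]
and the first term on the right is bounded. So, for a large constant $C''$, the set $\Omega=\{\sup_J|S_J|>C''\lambda\}$ has $\gamma(\Omega)\lesssim t$. The uniformly convergent series $\tilde f=\sum_ju_j$ satisfies $\nabla^m\tilde f=F-\bar e$.

\emph{Delayed stopping.} Put $\rho_j=3-3\varphi(|S_j|^2/(C''\lambda)^2)$. By \eqref{E:u}, $|\nabla^lS_j|\lesssim\lambda r_j^{-l}$ for $1\le l\le m$, whence $[\rho_j]_{j,x}\lesssim1$. Let $d$ be the least positive integer with $2^d\ge\sqrt{\ell(t)}$, so that $d\lesssim\ell\ell(t)$. Put $v_j=u_{j+d}$. By \eqref{E:u} and the choice of $d$,
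\[
\sum_{l<m}r_j^{l-m}|\nabla^lv_j|\lesssim\lambda .
\]
Where $\rho_j<3$ we have $|S_j|\lesssim\lambda$, and therefore
\[
\Bigl|\sum_{i\le j}\nabla^mv_i\Bigr|=|S_{j+d}-S_{d-1}|\lesssim d\lambda .
\]
Apply Lemma~\ref{L:stop}, add $u_0+\dots+u_{d-1}$, and call the result $g$. Then $\|\nabla^mg\|_\infty\lesssim d\lambda$, and $g=\tilde f$ outside $\Omega$. Hence
\[
\|\nabla^m(f-g)\|_2\lesssim\|\bar e\|_2+\|E\|_2+d\lambda\,\gamma(\Omega)^{1/2}\lesssim d\lambda\sqrt t .\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
For every $m\ge2$ and $t\in(0,1)$,
\[
\ell(t)^{\frac{m-1}2}\lesssim\Gamma_m(t)\lesssim\ell(t)^{\frac{m-1}2}\ell\ell(t).
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{T:lower} and from $\Gamma_m\ge1$. For the upper bound, we may assume by homogeneity that $\nabla^mf=F_0+F_1$ with $\|F_0\|_1\le t$ and $\|F_1\|_\infty\le1$. Put $\lambda=\ell(t)^{(m-1)/2}$ and $\lambda'=\lambda\,\ell\ell(t)$. We must show that $K_m(f,t)\lesssim\lambda't$.

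Apply Proposition~\ref{P:A} with $p=1+\ell(t)$ and $\theta=4me^2p^{m/2}$. Since $\theta e^{-2p}\lesssim t$, we get $g_1$ with
\[
\|\nabla^mg_1\|_\infty\lesssim\ell(t)^{m/2},\qquad\|\nabla^m(f-g_1)\|_1\lesssim t .
\]
The field $E=\nabla^mg_1-F_1$ satisfies $\|E\|_1\lesssim t$ and $\|E\|_\infty\lesssim\ell(t)^{m/2}$. As $m/2\le m-1$, it follows that $\|E\|_2^2\lesssim\lambda^2t$. Proposition~\ref{P:B}, applied to a constant multiple of $g_1$, gives $g_2$ with
\[
\|\nabla^mg_2\|_\infty\lesssim\lambda',\qquad\|\nabla^m(g_1-g_2)\|_2\lesssim\lambda'\sqrt t .
\]
Finally, apply Proposition~\ref{P:A} to $g_1-g_2$, with $p=2$, $\theta=\lambda'$ and with no $L^1$ part. We get $g_3$ with $\|\nabla^mg_3\|_\infty\lesssim\lambda'$ and $\|\nabla^m(g_1-g_2-g_3)\|_1\lesssim\lambda't$. The function $g=g_2+g_3$ shows that $K_m(f,t)\lesssim\lambda't$.
\end{proof}

\begin{remark}
Integrating out variables does not increase $\|\nabla^mg\|_1$ or $\|\nabla^mg\|_\infty$. So the functions of Theorem~\ref{T:lower} remain counterexamples when further Gaussian variables, even infinitely many, are added. In particular, the best constant in \eqref{E:DS} on $\R^n$, uniform in $t$, is at least $cn^{(m-1)/2}$, and on Wiener space there is no such constant.
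\end{remark}

We close by returning to the $K$-inequality. The sharp endpoint targets of the Gaussian--Sobolev embedding of order $m$ are the Zygmund classes $L(\log L)^{m/2}$ and $\exp L^{2/m}$; see~\cite{CPS}. Let $Y_0$ and $Y_1$ be these two spaces over $(0,1)$, with their Luxemburg norms.

\begin{theorem}\label{T:operators}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] Every linear operator $T$ on $V^mL^1$ with $\|Tf\|_{Y_0}\le\|\nabla^mf\|_1$ and $\|Tf\|_{Y_1}\le\|\nabla^mf\|_\infty$ satisfies
\[
K(Tf,t;Y_0,Y_1)\le\Gamma_m(t)\int_0^t|\nabla^mf|^*(s)\,ds .
\]
For small $t$, no factor smaller than $\Gamma_m(t)$ works for all $n$ and all such $T$.
\item[(ii)] For $1<q<\infty$, with constants depending only on $m$ and $q$,
\[
\Bigl(\int_0^1\Bigl(\frac{K_m(f,t)}t\Bigr)^qdt\Bigr)^{1/q}\approx\|\nabla^mf\|_q .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The inequality holds because $K(Tf,t;Y_0,Y_1)\le K_m(f,t)$. For the converse, note that $\|\mathbf 1_{(0,s)}\|_{Y_0}/\|\mathbf 1_{(0,s)}\|_{Y_1}$ is continuous in $s$ and tends to $0$ as $s\to0$. So, for small $t$, there is a multiple $y$ of some $\mathbf 1_{(0,s)}$ with $\|y\|_{Y_0}=t\|y\|_{Y_1}=1$. Averaging over $(0,s)$ is a contraction on both spaces, whence $K(y,t;Y_0,Y_1)=1$. Given $f$, the Hahn--Banach theorem provides a linear functional $\Lambda$ with $|\Lambda u|\le K_m(u,t)$ for all $u$ and $\Lambda f=K_m(f,t)$. The operator $Tu=(\Lambda u)y$ satisfies both endpoint bounds, and $K(Tf,t;Y_0,Y_1)=K_m(f,t)$.

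(ii) Let $F=\nabla^mf$. One inequality follows from $K_m(f,t)\ge tF^*(t)$. For the other, let $F_0$ be the restriction of $F$ to a set of measure $t$ on which $|F|$ is largest, and let $F_1=F-F_0$. Proposition~\ref{P:A} with $p=2q$ and $\theta=\|F_0\|_1/t+4mp^{m/2}t^{-1/p}\|F_1\|_p$ gives
\[
\frac{K_m(f,t)}t\lesssim\frac1t\int_0^tF^*(s)\,ds+q^{m/2}\Bigl(\frac1t\int_t^1F^*(s)^{2q}\,ds\Bigr)^{\frac1{2q}} .
\]
The first term is handled by Hardy's inequality. Since $F^*$ is nonincreasing,
\[
\Bigl(\frac1t\int_t^1F^*(s)^{2q}\,ds\Bigr)^{1/2}\lesssim t^{-1/2}\int_{t/2}^1F^*(s)^qs^{-1/2}\,ds .
\]
By Fubini's theorem, the integral of the right-hand side over $(0,1)$ is $O(\|F\|_q^q)$.
\end{proof}

\end{document}
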